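\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\title[Lattice copies of {$C[0,1]$}]{From linear to lattice copies of $C[0,1]$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Avil\'es, Mart\'inez-Cervantes, Rueda Zoca and Tradacete proved that a Banach lattice with a subspace isomorphic to $C[0,1]$ has a sublattice which is lattice isomorphic to $C[0,1]$. We give a short proof which starts from an arbitrary linear embedding and uses only textbook tools. It needs neither the theorems of Ghoussoub and of Lotz and Rosenthal on positive embeddings, nor a universal Banach lattice, nor projectivity. The lattice copies that it produces are almost isometric.
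\end{abstract}

\maketitle

\section{Introduction}

A linear embedding between Banach lattices may ignore the order completely, so a subspace of a given type rarely forces a sublattice of the same type. The classical exception is $c_0$: a Banach lattice which contains it as a subspace also contains it as a sublattice (see \cite[Theorem 4.61]{AB}). A.~Avil\'es, G.~Mart\'inez-Cervantes, A.~Rueda Zoca and P.~Tradacete discovered that $C[0,1]$ is another exception \cite[Theorem A]{AMRT}. The purpose of this note is to give an elementary proof of their theorem, in the following quantitative form.

\begin{theoremA}\label{TheoA}
Let $X$ be a Banach lattice. If $C[0,1]$ is linearly embeddable into $X$, then it is lattice embeddable into $X$. In fact, for every $0<\varepsilon<1$ there is a lattice homomorphism $S\colon C[0,1]\longrightarrow X$ such that
\[
(1-\varepsilon)\|f\|_\infty\leq\|Sf\|\leq\|f\|_\infty\qquad\text{for all } f\in C[0,1].
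\]
\end{theoremA}

The converse implication is trivial. To our knowledge, the only earlier proof is the one in \cite{AMRT}, which goes as follows. Miljutin's theorem replaces $[0,1]$ by the Cantor set $\Delta$. A theorem of N.~Ghoussoub \cite{Gh} gives a positive embedding of $C(\Delta)$, and a theorem of H.P.~Lotz and H.P.~Rosenthal \cite{LR} makes it almost isometric. The lattice generated by its range is placed inside $C(\Delta,L_1)$ by the universality theorem of D.H.~Leung, L.~Li, T.~Oikhberg and M.A.~Tursi \cite{LLOT}. There, a five-step construction yields a sublattice which has $C(\Delta)$ as a quotient. Finally, a copy of $C[0,1]$ is lifted from this quotient by projectivity, a result of B.~de Pagter and A.W.~Wickstead \cite{dPW}.

None of these results is used below. We may assume that $X$ is separable. Two applications of one consequence of Khintchine's inequality show that $X^*$ has no weak unit, so that it contains uncountably many disjoint positive functionals. With their help a positive vector of $X$ can be split repeatedly into two disjoint smaller vectors, all of norm close to one. A binary expansion along the resulting tree defines a function $h$, and the embedding is $f\mapsto f\circ h$.

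Several of the underlying ideas are classical. The absence of a weak unit in the dual of a separable sublattice is one of the conditions which Lotz and Rosenthal \cite{LR} proved equivalent to the existence of a positive embedding of $C(\Delta)$. Thus the statement of Step~1 below is a form of Ghoussoub's theorem, and our contribution to it is the short proof. Lemma~\ref{LemOrlicz} is Orlicz's argument for unconditional series in $L_1$ \cite{Or}. Dyadic constructions based on an uncountable family of functionals go back to Rosenthal \cite{Ro} and C.~Stegall \cite{St}; for related work in Banach lattices see \cite{LR}, \cite{GJ} and \cite[\S 5.2]{MN}. Positive parts of differences are also used to separate the branches of a tree in \cite{AMRT}. The main saving is that we never construct a copy of $C(\Delta)$. The two successors of a node need not add up to it, so they can be chosen exactly disjoint in $X$ itself, and nothing has to be lifted.

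\bigskip

Section~\ref{SectionMain} contains the whole proof of Theorem~\ref{TheoA}. In Section~\ref{SectionOther}, which is not needed for that proof, we recover the other two theorems stated in the introduction of \cite{AMRT}.

\bigskip

\textbf{Notation.} Scalars are real and operators are bounded and linear. A \emph{linear embedding} is an isomorphism onto its range, and a \emph{lattice embedding} is a linear embedding which preserves the lattice operations. A functional $\varphi\in X^*_+$ is a \emph{weak unit} if $0$ is the only positive functional disjoint from it. We write $2^{<\omega}$ for the set of finite sequences of zeros and ones, $|\sigma|$ for the length of $\sigma$, and $\sigma0$, $\sigma1$ for its two successors. Besides the Hahn--Banach theorem and the lemmas of Zorn and Urysohn, we use three standard facts.

\begin{itemize}
\item \emph{Kakutani's representation} \cite[Theorems 4.21 and 4.29]{AB}. For $0\neq u\in X_+$, the ideal $X_u=\{x\in X:|x|\leq\lambda u\text{ for some }\lambda>0\}$ can be identified, as a vector lattice, with $C(K)$ for a compact Hausdorff space $K$, in such a way that $u$ is the constant function $1$.
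\item \emph{The Riesz--Kantorovich formula} \cite[Theorem 1.18]{AB}. For $\varphi,\psi\in X^*$ and $y\in X_+$,
\[
(\varphi\wedge\psi)(y)=\inf\{\varphi(b)+\psi(a): a,b\in X_+,\ a+b=y\}.
\]
\item \emph{Khintchine's inequality} \cite[Theorem 2.b.3]{LT}. There is an absolute constant $C$ such that $(\sum_{n=1}^N a_n^2)^{1/2}\leq C\,\mathbb E\,|\sum_{n=1}^N s_na_n|$ for all real $a_1,\dots,a_N$, where $\mathbb E$ is the average over all signs $s\in\{-1,1\}^N$.
\end{itemize}

\section{Lattice copies of $C[0,1]$}\label{SectionMain}

We begin by describing a configuration of vectors which produces a lattice copy of $C[0,1]$.

\begin{defn}
A \emph{disjoint tree} in a Banach lattice $X$ is a family $(y_\sigma)_{\sigma\in2^{<\omega}}$ in $X_+$ such that $y_{\sigma0}\wedge y_{\sigma1}=0$ and $y_{\sigma0},y_{\sigma1}\leq y_\sigma$ for every $\sigma$.
\end{defn}

\begin{lem}\label{LemTree}
Let $0<\eta<\delta$, and let $(y_\sigma)$ be a disjoint tree in $X$ with $\delta\leq\|y_\sigma\|\leq1$ for every $\sigma$. Then there is a lattice homomorphism $S\colon C[0,1]\longrightarrow X$ with $(\delta-\eta)\|f\|_\infty\leq\|Sf\|\leq\|f\|_\infty$ for every $f$.
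\end{lem}

\begin{proof}
Put $u=y_\emptyset$ and identify $X_u$ with $C(K)$, so that the $y_\sigma$ are continuous functions from $K$ to $[0,1]$. The closed sets $F_\sigma=\{y_\sigma\geq\eta\}$ decrease along branches, and those on the same level are pairwise disjoint. For $n\geq1$, Urysohn's lemma gives a continuous $h_n\colon K\longrightarrow[0,1]$ which equals $\sigma(n)$ on $F_\sigma$ whenever $|\sigma|=n$. The continuous function $h=\sum_{n\geq1}2^{-n}h_n$ takes values in $[0,1]$ and maps $F_\sigma$ into the dyadic interval
\[
I_\sigma=\sum_{n=1}^{|\sigma|}2^{-n}\sigma(n)+[0,2^{-|\sigma|}].
\]
The formula $Sf=f\circ h$ defines a lattice homomorphism into $C(K)=X_u\subseteq X$, and for every $\sigma$ we have, pointwise on $K$,
\[
\Big(\min_{I_\sigma}|f|\Big)(y_\sigma-\eta u)^+\leq|Sf|\leq\|f\|_\infty\,u.
\]
Indeed, $(y_\sigma-\eta u)^+$ is at most $1$ and vanishes outside $F_\sigma$. Now take norms in $X$. Since $y_\sigma\leq(y_\sigma-\eta u)^++\eta u$, we have $\|(y_\sigma-\eta u)^+\|\geq\delta-\eta$. Moreover, $\sup_\sigma\min_{I_\sigma}|f|=\|f\|_\infty$ by continuity of $f$. The two estimates follow.
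\end{proof}

The next lemma is all that we need to know about operators on $C[0,1]$.

\begin{lem}\label{LemOrlicz}
Let $T\colon C[0,1]\longrightarrow X$ be an operator and $\varphi\in X^*_+$. If $(g_n)$ is a sequence of positive functions in $C[0,1]$ with $\sum_n g_n\leq1$ pointwise, then $\inf_n\varphi(|Tg_n|)=0$.
\end{lem}

\begin{proof}
The vectors $Tg_1,\dots,Tg_N$ lie in a principal ideal, which we view as a $C(K)$. Applying the inequalities of Cauchy--Schwarz and Khintchine at each point of $K$, we get
\[
\sum_{n=1}^N|Tg_n|\leq C\sqrt N\;\mathbb E\,\Big|T\Big(\sum_{n=1}^Ns_ng_n\Big)\Big|.
\]
As $\|\sum_{n=1}^N s_ng_n\|_\infty\leq1$, it follows that $\sum_{n=1}^N\varphi(|Tg_n|)\leq C\sqrt N\,\|\varphi\|\,\|T\|$. Divide by $N$ and let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoA}]
Let $T\colon C[0,1]\longrightarrow X$ be a linear embedding. The closed sublattice generated by its range is separable, so we may assume that $X$ is separable. In three steps we construct a tree to which Lemma~\ref{LemTree} applies.

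\bigskip
\textbf{Step 1. The dual $X^*$ has no weak unit.}

Fix $\varphi\in X^*_+$. Call a continuous function $f\colon[0,1]\longrightarrow[0,1]$ a \emph{bump} if it equals $1$ on some nondegenerate interval. Every bump dominates an infinite sequence of pairwise disjoint bumps. Hence Lemma~\ref{LemOrlicz} lets us choose recursively bumps $f_1\geq f_2\geq\cdots$ with $\varphi(|Tf_n|)\leq1/n$. By compactness, there is a point $t$ with $f_n(t)=1$ for all $n$. Since $T$ is an embedding, the Hahn--Banach theorem gives $\psi\in X^*$ with $\psi(Tf)=f(t)$ for every $f$. Writing $\rho=|\psi|$, we have $\rho(|Tf_n|)\geq1$ for all $n$.

There is an $n$ such that
\[
\rho(|Tf_n-Tf_m|)\leq\tfrac12\qquad\text{for all } m>n.
\]
Otherwise we could find $n_1<n_2<\cdots$ such that the functions $g_j=f_{n_j}-f_{n_{j+1}}$ satisfy $\rho(|Tg_j|)>\frac12$. These are positive and $\sum_jg_j\leq1$, contrary to Lemma~\ref{LemOrlicz}.

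Fix such an $n$, put $x=|Tf_n|$, and let $z_m=x\wedge|Tf_m|$ for $m>n$. Then $\varphi(z_m)\leq1/m$. Also $\rho(z_m)\geq\frac12$, because $z_m\geq|Tf_m|-|Tf_n-Tf_m|$. As $0\leq z_m\leq x$, for every integer $k\geq1$ we obtain
\[
(\rho-k\varphi)^+(x)\geq\sup_{m>n}\,(\rho-k\varphi)(z_m)\geq\tfrac12.
\]
The decreasing sequence $(\rho-k\varphi)^+$ therefore converges pointwise to a nonzero $\theta\in X^*_+$. Since $\theta\leq(\rho-k\varphi)^+$, the functional $\theta$ is disjoint from $(\varphi-\rho/k)^+$, which tends to $\varphi$ in norm as $k\to\infty$. Thus $\theta\wedge\varphi=0$, and $\varphi$ is not a weak unit.

\bigskip
\textbf{Step 2. A disjoint set of functionals without isolated points.}

Let $D$ be a maximal set of pairwise disjoint positive functionals of norm one. It is uncountable. Indeed, if $D=\{\varphi_1,\varphi_2,\dots\}$, then Step~1 gives a positive functional of norm one disjoint from $\sum_n2^{-n}\varphi_n$, which could be added to $D$.

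Since $X$ is separable, the weak$^*$ topology of $D$ has a countable base. Let $M$ be what remains of $D$ after removing all the countable members of this base. Only countably many points have been removed. So $M$ is nonempty, and every weak$^*$ open set which meets $M$ contains uncountably many points of $M$.

\bigskip
\textbf{Step 3. Construction of the tree.}

Put $\delta=1-\varepsilon/2$, and call $y\in X_+$ \emph{large} if $\varphi(y)>\delta$ for some $\varphi\in M$. The members of $M$ are positive and have norm one. Hence every large vector has norm greater than $\delta$, and there is a large vector $y_\emptyset$ with $\|y_\emptyset\|\leq1$.

We claim that every large vector $y$ dominates two disjoint large vectors. The condition $\varphi(y)>\delta$ is weak$^*$ open in $\varphi$, so by Step~2 there are distinct $\varphi,\psi\in M$ with $\varphi(y)>\delta$ and $\psi(y)>\delta$. Since $\varphi\wedge\psi=0$, the Riesz--Kantorovich formula gives $a,b\in X_+$ with $a+b=y$ and with $\varphi(b)$ and $\psi(a)$ so small that
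\[
\varphi(a-b)=\varphi(y)-2\varphi(b)>\delta,\qquad
\psi(b-a)=\psi(y)-2\psi(a)>\delta.
\]
The vectors $(a-b)^+$ and $(b-a)^+$ are then large, disjoint and dominated by $y$, as claimed.

Starting from $y_\emptyset$ and applying the claim repeatedly, we get a disjoint tree with $\delta<\|y_\sigma\|\leq1$ for every $\sigma$. Lemma~\ref{LemTree} with $\eta=\varepsilon/2$ finishes the proof.
\end{proof}

The same argument recovers Ghoussoub's theorem, which is the implication (6)$\Rightarrow$(5) below, and the weak unit criterion of Lotz and Rosenthal.

\begin{cor}\label{CorEquiv}
Each of the following properties of a Banach lattice $X$ implies all the others:
\begin{enumerate}
\item there is a linear embedding of $C[0,1]$ into $X$;
\item the dual of some separable closed sublattice of $X$ has no weak unit;
\item $X$ contains a disjoint tree with $\inf_\sigma\|y_\sigma\|>0$;
\item there is a lattice embedding of $C[0,1]$ into $X$;
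\item there is a positive linear embedding of $C(\Delta)$ into $X$;
\item there is a linear embedding of $C(\Delta)$ into $X$.
\end{enumerate}
\end{cor}

\begin{proof}
Step~1 proves (1)$\Rightarrow$(2), Steps 2 and 3 prove (2)$\Rightarrow$(3), and Lemma~\ref{LemTree} proves (3)$\Rightarrow$(4) after rescaling. Affine interpolation across the gaps of the middle-thirds set is a positive linear isometry from $C(\Delta)$ into $C[0,1]$, so (4)$\Rightarrow$(5). Trivially (5)$\Rightarrow$(6). Composition with a continuous surjection $\Delta\longrightarrow[0,1]$ embeds $C[0,1]$ into $C(\Delta)$, so (6)$\Rightarrow$(1).
\end{proof}

\section{Lattice copies of other Banach lattices}\label{SectionOther}

Theorem~\ref{TheoA} is combined in \cite{AMRT} with a dichotomy for sublattices of $C[0,1]$, in order to find all separable Banach lattices which behave like $c_0$ and $C[0,1]$. We include this part for completeness. The embedding $S$ in the next proof, and the deduction of the corollary, are taken from \cite{AMRT}.

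\begin{prop}[{\cite[Theorem C]{AMRT}}]\label{PropDichotomy}
If a closed infinite-dimensional sublattice $E$ of $C[0,1]$ is not lattice isomorphic to $c_0$, then $C[0,1]$ is lattice embeddable into $E$.
\end{prop}

\begin{proof}
Let $u=\sum_n2^{-n}|x_n|$, where $(x_n)$ is dense in the unit ball of $E$. Every function in $E$ vanishes wherever $u$ does.

Suppose that every $x\in E$ is a multiple of $u$ on each component of $\{u>0\}$. Then there are infinitely many components $J_n$. Their lengths tend to zero, and each has an endpoint where $u$ vanishes. If $t_n\in J_n$ maximizes $u$ on $J_n$, then $x\mapsto(x(t_n))_n$ is a lattice isometry from $E$ into $c_0$. But every closed infinite-dimensional sublattice of $c_0$ is lattice isomorphic to $c_0$ (see \cite[Lemma 2.7.12]{MN}), a contradiction.

So there are $x\in E$ and a compact interval $I\subseteq\{u>0\}$ on which $x/u$ is not constant. Replacing $x$ by $(\alpha x+\beta u)^+\wedge u$ for suitable scalars $\alpha,\beta$, we may assume that $0\leq x\leq u$ and that $x/u$ maps $I$ onto $[0,1]$. Define $Sf=u\cdot f(x/u)$, with value $0$ where $u$ vanishes. This is a lattice homomorphism from $C[0,1]$ into itself, and $\|Sf\|_\infty\geq(\min_Iu)\|f\|_\infty$. The closed sublattice $S^{-1}(E)$ contains the affine functions, so it is all of $C[0,1]$ by the Stone--Weierstrass theorem.
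\end{proof}

\begin{cor}[{\cite[Theorem B]{AMRT}}]
A separable Banach lattice $E$ is lattice embeddable into $C[0,1]$ exactly when it is lattice embeddable into every Banach lattice into which it is linearly embeddable.
\end{cor}

\begin{proof}
The second property implies the first, since $E$ embeds linearly into $C[0,1]$ by the Banach--Mazur theorem. Conversely, let $E$ be a closed sublattice of $C[0,1]$ which embeds linearly into $X$. If $\dim E=n<\infty$, it suffices to take $n$ disjoint nonzero positive vectors in $X$. If $E$ is lattice isomorphic to $c_0$, apply the classical theorem quoted in the introduction. In the remaining case, Proposition~\ref{PropDichotomy} shows that $C[0,1]$ embeds linearly into $X$. By Theorem~\ref{TheoA}, $C[0,1]$, and with it $E$, is lattice embeddable into $X$.
\end{proof}

We close with two remarks on sharpness. One cannot take $\varepsilon=0$ in Theorem~\ref{TheoA}: the equivalent lattice norm $\|f\|_\infty+\|f\|_{L_2}$ on $C[0,1]$ is strictly convex, so it admits no isometric copy of $C[0,1]$. Also, separability cannot be dropped from condition (2) of Corollary~\ref{CorEquiv}, as $\ell_2(\Gamma)$ shows for uncountable $\Gamma$. Our argument does not address the questions about $C([0,1]^\Gamma)$ raised at the end of \cite{AMRT}.

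\end{document}
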